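\documentclass{amsart}

\usepackage{amsmath, amssymb, amsthm}
\usepackage{hyperref}

\swapnumbers
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}[subsubsection]{Theorem}
\newtheorem{lemma}[subsubsection]{Lemma}
\newtheorem{prop}[subsubsection]{Proposition}

\theoremstyle{definition}
\newtheorem{remark}[subsubsection]{Remark}

\newcommand\CC{\mathbb{C}}
\newcommand\PP{\mathbb{P}}
\newcommand\cC{\mathcal{C}}
\newcommand\cE{\mathcal{E}}
\newcommand\cF{\mathcal{F}}
\newcommand\cG{\mathcal{G}}
\newcommand\cK{\mathcal{K}}
\newcommand\cN{\mathcal{N}}
\newcommand\cO{\mathcal{O}}
\newcommand\cP{\mathcal{P}}
\newcommand\cQ{\mathcal{Q}}
\newcommand\cV{\mathcal{V}}
\newcommand\frb{\mathfrak{b}}
\newcommand\frg{\mathfrak{g}}
\newcommand\frh{\mathfrak{h}}
\newcommand\frn{\mathfrak{n}}
\newcommand\frX{\mathfrak{X}}
\newcommand\LL{\mathbb{L}}
\newcommand\Ad{\textup{Ad}}
\newcommand\Aut{\textup{Aut}}
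\newcommand\Bun{\textup{Bun}}
\newcommand\Gr{\textup{Gr}}
\newcommand\Hecke{\textup{Hecke}}
\newcommand\Sat{\textup{Sat}}
\newcommand\Sh{\mathit{Sh}}
\newcommand\Spec{\textup{Spec}\,}
\newcommand\id{\textup{id}}
\newcommand\pr{\textup{pr}}
\newcommand\sing{\textup{sing}}
\newcommand\e{\varepsilon}
\newcommand\pair[2]{\langle #1,#2\rangle}

\title[Hecke functors and Borel reductions]
{Hecke functors, nilpotent singular support, and Borel reductions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Consider sheaves on the moduli stack of $G$-bundles over a smooth projective complex curve. Nadler and Yun proved that Hecke functors preserve nilpotent singular support, and that on such sheaves they vary locally constantly with the point of modification. We give a short proof, for all reductive groups and all Satake kernels. Both assertions come from one observation: a Hecke modification of a bundle with a Borel reduction is a modification of $B$-bundles, and can be carried along any deformation of the $B$-bundle and of the point. The argument also covers level structures, several points, and families of curves.
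\end{abstract}

\maketitle

\tableofcontents

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Introduction}

\subsection{Motivation: the Betti spectral action}

Fix a connected reductive group $G$ and a connected smooth projective curve $X$ over $\CC$, and take coefficients in a commutative noetherian ring $E$ of finite global dimension. Write $\Bun_G$ for the stack of $G$-bundles on $X$, and
\[
\cN\subset T^*\Bun_G
\]
for the global nilpotent cone. The automorphic side of the Betti geometric Langlands correspondence \cite{BN} consists of the complexes of sheaves of $E$-modules on $\Bun_G$ with singular support in $\cN$. They need not be bounded or have finitely generated stalks.

When $E$ is a field of characteristic zero, Nadler and Yun \cite{NY} make this category a module over perfect complexes on the stack of local systems for the dual group. Over an algebraically closed field, they also construct excursion operators and Langlands parameters. These constructions rest on geometric Satake and on one theorem about Hecke functors. That theorem is our subject.

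\subsection{Hecke functors on nilpotent sheaves}

Let $\Sat^0_G$ be the Satake category of kernels that are equivariant for changes of the local coordinate. Each $\cV\in\Sat^0_G$ defines a Hecke functor at a moving point,
\[
H_\cV:\Sh(\Bun_G,E)\longrightarrow\Sh(\Bun_G\times X,E);
\]
see Section~\ref{ss:hecke}. The following is proved in Section~\ref{ss:proof}.

\begin{theorem}[{\cite[Theorem 1.2.1]{NY}}]\label{th:main}
Let $\cV\in\Sat^0_G$ and $\cF\in\Sh(\Bun_G,E)$. If $\sing(\cF)\subset\cN$, then
\[
\sing(H_\cV(\cF))\subset\cN\times 0_X,
\]
where $0_X$ is the zero-section of $T^*X$.
\end{theorem}

Here is the argument in outline. Once bundles are trivialized near the point of modification, $H_\cV(\cF)$ is an integral of translates of $\cF$ by loops $g$, over a compact parameter space. So each singular covector $(\phi,\theta)$ of $H_\cV(\cF)$ comes from a singular covector $\psi$ of $\cF$ by way of a single loop $g$. Being nilpotent, $\psi$ kills all deformations of some reduction to a Borel subgroup $B$. In trivializations adapted to this reduction, $g$ is a loop in $B$, and translation by $g$ takes $B$-bundles to $B$-bundles. Hence $(\phi,\theta)$ vanishes on $\Bun_B\times X$. This says that $\phi$ is nilpotent and $\theta=0$.

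\begin{remark}
Section~\ref{s:var} treats level structures and several points. This gives \cite[Theorem 6.2.2]{NY}, the form of the theorem from which the spectral action and the Langlands parameters are deduced in \cite[\S\S6.3, 7]{NY}. We do not repeat those deductions.
\end{remark}

\subsection{Earlier proofs}

The proof in \cite{NY} reduces to kernels coming from equivariant resolutions of Schubert varieties, and then describes the cotangent spaces of the Hecke strata. After passing to semisimple $G$, it computes $\theta$ by uniformization and a moment map for automorphisms of the disk. A Lie-theoretic lemma shows that the resulting residue vanishes. The theorem is revisited in \cite[Appendix B]{GKRV}.

Two later proofs are closer to ours. Nadler and Yun \cite{NYglue,NYcone} give a proof without such computations, valid for families of curves. It is based on Ginzburg's description \cite{Gin} of $\cN$ in terms of $\Bun_B$, and it deduces the theorem from an analogue with Iwahori level structure. The idea of applying Ginzburg's description to this problem is theirs.

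Taylor \cite[\S6]{Ta} expresses the condition $\cN\times0_X$ through the moment map of the semidirect product of the loop group with the automorphisms of the disk. He then applies a singular support estimate for convolution under a group ind-scheme \cite[Proposition 1]{Ta}. That estimate makes no use of the singular support of the kernel. Our Lemma~\ref{l:integral} follows the same principle; compare also \cite[Lemma 1]{Ta}.

The contribution of this paper is to apply Ginzburg's description to one loop at a time. This removes the passage through Iwahori level, and it removes the moment map: we never need a formula for $\theta$, or the coadjoint action of the semidirect product. The proof of Theorem~\ref{th:main} does not stratify or resolve the Hecke stack, decompose the kernel, or reduce to semisimple groups. Singular supports are taken only on smooth stacks locally of finite type, using three textbook estimates.

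%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Notation}

\subsection{Groups}

Let $B\subset G$ be a Borel subgroup with unipotent radical $N$, and let $\frn\subset\frb\subset\frg$ be the Lie algebras. An invariant nondegenerate form identifies $\frg^*$ with $\frg$, and the annihilator of $\frb$ with $\frn$. Put $\cO=\CC[[t]]$, $\cK=\CC((t))$ and $\Gr_G=G(\cK)/G(\cO)$. Let $\Aut^0(\cO)$ be the group of changes of the coordinate $t$ that fix the origin.

\subsection{Sheaves and covectors}

Algebraic stacks are locally of finite type over $\CC$. We write $\Sh(Z,E)$ for the unbounded derived category of sheaves of $E$-modules on $Z$ in the classical topology. All functors are derived.

Suppose $Z$ is smooth. A tangent vector at $z\in Z(\CC)$ is the class of a deformation $z_\e$ of $z$ over $\CC[\e]/(\e^2)$, and \emph{deformation} will always have this meaning. We write $\pair{\zeta}{z_\e}$ for its pairing with $\zeta\in T^*_zZ$, and $df(\zeta)$ for the pullback of a covector along a map $f$.

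%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Constructions over a curve}

\subsection{Nilpotent Higgs fields}

Let $H$ be $G$ or $B$, with Lie algebra $\frh$. The stack $\Bun_H$ is smooth, and Serre duality gives
\[
T^*_\cE\Bun_H=H^1(X,\frh_\cE)^*=H^0(X,\frh^*_\cE\otimes\omega_X).
\]
For $H=G$ these covectors are called Higgs fields, and $\cN$ consists of those with nilpotent values. Let $\iota:\Bun_B\to\Bun_G$ be induction. A $B$-reduction of $\cE$ is a section of the proper map $\cE/B\to X$. Thus a reduction at the generic point extends uniquely to $X$.

The next lemma is due to Ginzburg \cite{Gin}. We include a proof.

\begin{lemma}\label{l:nilp}
A covector $\phi\in T^*_\cE\Bun_G$ lies in $\cN$ if and only if $\cE$ has a $B$-reduction $\cP$ such that
\[
\pair{\phi}{\iota(\cP_\e)}=0\quad\text{for every deformation $\cP_\e$ of $\cP$.}
\]
\end{lemma}

\begin{proof}
The map $d\iota$ is induced by restriction $\frg^*_\cE\to\frb^*_\cP$. So the condition says that $\phi$ takes values in $\frn_\cP\otimes\omega_X$, and this implies $\phi\in\cN$.

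Conversely, let $\phi\in\cN$ and $F=\CC(X)$. Every $G$-bundle over $F$ is trivial, by Tsen's theorem and \cite[Theorem 1.9]{St}. We may therefore regard the generic value of $\phi$ as a nilpotent element $\eta\in\frg(F)$. The orbit map $s\mapsto\exp(s\eta)B$ extends to $\PP^1_F\to(G/B)_F$, and its value at $\infty$ is an $F$-point $hB$ fixed by $\exp(s\eta)$. The unipotent group $h^{-1}\exp(s\eta)h$ then lies in $N$, so $\Ad_{h^{-1}}\eta\in\frn(F)$. Let $\cP$ be the reduction that extends $hB$. The image of $\phi$ in $\frb_\cP^*\otimes\omega_X$ vanishes generically, hence everywhere.
\end{proof}

\subsection{Regluing}\label{ss:reglue}

Theorem~\ref{th:main} is local on the second factor of $\Bun_G\times X$. So we fix an open subset $U\subset X$ with an \'etale function $z:U\to\mathbb{A}^1$. At a point $x\in U(R)$, for a $\CC$-algebra $R$, we always use the coordinate $t=z-z(x)$. It identifies the disk $D_x$ around the graph of $x$ with $\Spec R[[t]]$, and the punctured disk $D_x^\times$ with $\Spec R((t))$.

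For $H=G$ or $B$, let $\widehat M_H$ classify triples $(\cE,x,\tau)$, where $\cE$ is an $H$-bundle on $X$, $x\in U$, and $\tau$ is a section of $\cE$ over $D_x$. Given such a triple and a loop $g\in H(\cK)$, there is a unique $H$-bundle $\cE^g$, identified with $\cE$ away from $x$, in which the section $\tau g$ extends from $D_x^\times$ to $D_x$. This is Beauville--Laszlo gluing \cite{BL}; see also \cite[2.8.4]{BD}. The dependence of $\cE^g$ on $x$ and $\tau$ is left implicit. We use three properties.

\begin{enumerate}
\item[(R1)] The rule $(\cE,x,\tau)\mapsto(\cE^g,x,\tau g)$ is an action of $H(\cK)$ on $\widehat M_H$. For $k,k'\in H(\cO)$, replacing $(\tau,g)$ by $(\tau k,k^{-1}gk')$ does not change $\cE^g$.
\item[(R2)] For a $B$-bundle $\cP$ and $g\in B(\cK)$, we have $\iota(\cP^g)=\iota(\cP)^g$.
\item[(R3)] Every $\CC$-point $(\cE,x)$ admits a section $\tau$, and any such $\tau$ extends along any deformation $(\cE_\e,x_\e)$.
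\end{enumerate}
The first two follow from the uniqueness of gluing. The third holds because an $H$-bundle is smooth over its base.

\subsection{Hecke modifications}\label{ss:hecke}

The stack $\Hecke$ classifies a point $x\in X$ and two $G$-bundles $\cE_-,\cE_+$ that are identified away from $x$. Call the three projections $\pi,p_-,p_+$. The category $\Sat_G^0$ consists of the $\Aut^0(\cO)\ltimes G(\cO)$-equivariant constructible complexes on $\Gr_G$ with compact support. An object $\cV$ determines a complex $\cV'$ on $\Hecke$, and
\[
H_\cV(\cF)=(p_+\times\pi)_!(p_-^*\cF\otimes\cV').
\]
Over $U$, the complex $\cV'$ is the pullback of $\cV$ along the relative position map to $G(\cO)\backslash\Gr_G$, formed with the coordinate $t$. We let $(\cE^g,\cE)$ have relative position $g$. The opposite convention differs by inversion of loops, which preserves $\Sat^0_G$.

We recall the usual local product form of this functor. Gluing identifies the base change of $p_+\times\pi$ to $\widehat M_G$ with the projection $\widehat M_G\times\Gr_G\to\widehat M_G$. Choose a $G(\cO)$-stable projective variety $Y\subset\Gr_G$, possibly reducible, that contains the support of $\cV$. Choose $\ell$ so that $G(\cO)$ acts on $Y$ through $G(\cO/t^\ell)$. Let
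\[
q:M\longrightarrow\Bun_G\times U
\]
be the $G(\cO/t^\ell)$-torsor obtained from $\widehat M_G$ by keeping only $\tau$ modulo $t^\ell$. Then $M$ is a smooth algebraic stack, and regluing descends to
\[
a:M\times Y\longrightarrow\Bun_G,\qquad ((\cE,x,\tau),\,gG(\cO))\longmapsto\cE^g .
\]
Base change gives
\begin{equation}\label{eq:product}
q^*H_\cV(\cF)\simeq\pr_{M!}(a^*\cF\otimes\pr_Y^*\cV).
\end{equation}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Microlocal geometry}

\subsection{Singular support}

A complex $\cF$ on a complex manifold has a singular support $\sing(\cF)$, which is a closed conic subset of the cotangent bundle lying over the support of $\cF$. Let $f:S\to S'$ be a holomorphic map of manifolds. We use the following estimates \cite[Propositions 5.4.1, 5.4.4, 5.4.5, 5.4.13]{KS}.

\begin{enumerate}
\item[(S1)] $\sing(\cF\boxtimes\cG)\subset\sing(\cF)\times\sing(\cG)$.
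\item[(S2)] If $f$ is proper and $\zeta\in\sing(f_!\cF)$ is a covector at $s'$, then $df(\zeta)\in\sing(\cF)$ at some point of $f^{-1}(s')$.
\item[(S3)] If $f$ is non-characteristic for $\cG$, meaning that $df$ kills no nonzero covector of $\sing(\cG)$, then $\sing(f^*\cG)\subset df(\sing(\cG))$. Equality holds if $f$ is a submersion.
\end{enumerate}
Being non-characteristic is an open condition on the point of $S$, since $\sing(\cG)$ is closed and conic. As in \cite[\S5.1]{NY}, we use these estimates for unbounded complexes, with the foundations supplied by \cite{Sp,RS}; see also \cite[\S2]{Zh}. On a smooth stack, singular support is defined by requiring $\sing(u^*\cF)=du(\sing(\cF))$ for every smooth chart $u$.

\subsection{Integrals over a compact parameter space}

The following lemma needs no assumption on the singularities of $Y$ or on the kernel $\cV$.

\begin{lemma}\label{l:integral}
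Let $M$ and $Z$ be smooth stacks, $Y$ a projective variety, and $a:M\times Y\to Z$ a morphism. Write $a_y=a(-,y)$. Let $\cF\in\Sh(Z,E)$ and $\cV\in\Sh(Y,E)$, and suppose that every $a_y$ is non-characteristic for $\cF$. Then
\[
\sing\bigl(\pr_{M!}(a^*\cF\otimes\pr_Y^*\cV)\bigr)\subset\bigcup_{y\in Y}da_y(\sing(\cF)).
\]
\end{lemma}

\begin{proof}
Passing to a chart, we may assume that $M$ is a smooth variety. Embed $Y$ in a projective space $P$. Extend $\cV$ by zero to $P$, and $\cC=a^*\cF\otimes\pr_Y^*\cV$ by zero to $M\times P$. Let $\zeta\in T^*_mM$ belong to the left hand side. By (S2), we have $(\zeta,0)\in\sing(\cC)$ at some point $(m,y)$, necessarily with $y\in Y$.

Let $u:A\to Z$ be a smooth atlas. Near $(m,y)$ in the classical topology, $a$ lifts to a holomorphic map to $A$. Extending its coordinate functions, we obtain a map $f$ to $A$ from a neighborhood of $(m,y)$ in $M\times P$. On this neighborhood,
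\[
\cC\simeq(f,\pr_P)^*(u^*\cF\boxtimes\cV).
\]
By (S1), a singular covector of $u^*\cF\boxtimes\cV$ has the form $(du(\psi),\xi)$ with $\psi\in\sing(\cF)$. Its pullback to $(m,y)$ has $M$-component $da_y(\psi)$. If the pullback is zero, then $\psi=0$ by hypothesis, and the $P$-component then shows that $\xi=0$. So $(f,\pr_P)$ is non-characteristic near $(m,y)$. By (S3), $(\zeta,0)$ is one of these pullbacks, and therefore $\zeta=da_y(\psi)$.
\end{proof}

\subsection{Analysis of Hecke functors}\label{ss:proof}

\begin{prop}\label{p:loop}
Let $\cF\in\Sh(\Bun_G,E)$, and let $(\phi,\theta)\in\sing(H_\cV(\cF))$ be a covector at $(\cE,x)\in\Bun_G\times U$. Choose a section $\tau$ of $\cE$ over $D_x$. Then there are a loop $g\in G(\cK)$ and a covector $\psi\in\sing(\cF)$ at $\cE^g$ such that
\begin{equation}\label{eq:key}
\pair{\psi}{\cE_\e^{\,g}}=\pair{\phi}{\cE_\e}+\pair{\theta}{x_\e}
\end{equation}
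for every deformation $(\cE_\e,x_\e,\tau_\e)$ of $(\cE,x,\tau)$.
\end{prop}

\begin{proof}
For any loop $g$, every deformation of $\cE^g$ has the form $\cE_\e^{\,g}$: extend the section $\tau g$ by (R3), and reglue by $g^{-1}$. This holds at every point of $M$. So each map $a_y$ of Section~\ref{ss:hecke} is surjective on tangent vectors, and hence non-characteristic for $\cF$. By \eqref{eq:product} and Lemma~\ref{l:integral}, we have $dq(\phi,\theta)=da_y(\psi)$ at $(\cE,x,\tau)$, for some $y=gG(\cO)$ and $\psi\in\sing(\cF)$. Pairing this equality with a deformation gives \eqref{eq:key}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
Let $(\phi,\theta)\in\sing(H_\cV(\cF))$ be a covector at $(\cE,x)$, and take $\tau,g,\psi$ as in Proposition~\ref{p:loop}. Since $\psi\in\cN$, Lemma~\ref{l:nilp} gives a $B$-reduction $\cQ$ of $\cE^g$ whose deformations are all killed by $\psi$. Away from $x$ it is also a reduction of $\cE$, and as such it extends to a reduction $\cP$ of $\cE$ over $X$.

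Choose $k,k'\in G(\cO)$ so that $\tau k$ is a section of $\cP$ and $\tau gk'$ is a section of $\cQ$ over $D_x$. Over $D_x^\times$ these are two sections of the same $B$-bundle, so $k^{-1}gk'\in B(\cK)$. By (R1), the identity \eqref{eq:key} persists when we replace $(\tau,g)$ by $(\tau k,k^{-1}gk')$. We may therefore assume that
\[
\tau\text{ is a section of }\cP,\qquad g\in B(\cK),\qquad\cQ=\cP^g .
\]

Now let $(\cP_\e,x_\e)$ be any deformation of $(\cP,x)$. Extend $\tau$ to a section $\tau_\e$ of $\cP_\e$ by (R3), and apply \eqref{eq:key} to $\cE_\e=\iota(\cP_\e)$. By (R2),
\[
\pair{\phi}{\iota(\cP_\e)}+\pair{\theta}{x_\e}=\pair{\psi}{\iota(\cP_\e^{\,g})}=0,
\]
where the last equality holds because $\cP_\e^{\,g}$ is a deformation of $\cQ$. Since $\cP_\e$ and $x_\e$ vary independently, each term on the left vanishes. Thus $\theta=0$, and $\phi\in\cN$ by Lemma~\ref{l:nilp}.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

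\section{Variations}\label{s:var}

\subsection{Level structures and multiple modifications}

Let $S\subset X$ be finite, with complement $X^\circ$. For an effective divisor $\Delta$ with support $S$, let $\Bun_H(\Delta)$ classify $H$-bundles with a section over $\Delta$. The stack $\Bun(\LL_S)$ of bundles with level structures $\LL_S$, in the sense of \cite[\S6.2]{NY}, is the quotient of some $\Bun_G(\Delta)$ by an algebraic group that acts by regluing at $S$. Its covectors restrict to Higgs fields on $X^\circ$, and $\cN(\LL_S)$ denotes the set of nilpotent ones.

Let $\Sat^0_G(n)$ consist of the $(\Aut^0(\cO)\ltimes G(\cO))^n$-equivariant constructible complexes on $\Gr_G^n$ with compact support. An object $\cV$ gives a kernel on the stack of chains of $n$ modifications at points of $X^\circ$, and so a functor
\[
H_{n,\cV}:\Sh(\Bun(\LL_S),E)\longrightarrow\Sh(\Bun(\LL_S)\times(X^\circ)^n,E).
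\]

\begin{theorem}[{\cite[Theorem 6.2.2]{NY}}]
If $\sing(\cF)\subset\cN(\LL_S)$, then
\[
\sing(H_{n,\cV}(\cF))\subset\cN(\LL_S)\times0_{(X^\circ)^n}.
\]
\end{theorem}

\begin{proof}
Pullback along the smooth cover $\Bun_G(\Delta)\to\Bun(\LL_S)$ commutes with $H_{n,\cV}$, and it does not change Higgs fields on $X^\circ$. So we may work on $\Bun_G(\Delta)$.

The orbits in $\Gr_G^n$ are products and have connected stabilizers. Hence $\cV$ is a finite iterated extension of shifted constant sheaves on orbits, and we may assume $\cV=\cV_1\boxtimes\dots\boxtimes\cV_n$. By base change, $H_{n,\cV}$ is then a composite of one-point Hecke functors, with the earlier points as parameters. It remains to treat one modification on $\Bun_G(\Delta)\times Z$, where $Z$ is a smooth variety and $\sing(\cF)\subset\cN(\LL_S)\times0_Z$.

For $c\in G(\cO_\Delta)$, consider
\[
\iota_c:\Bun_B(\Delta)\longrightarrow\Bun_G(\Delta),\qquad(\cP,\sigma)\longmapsto(\iota(\cP),\sigma c).
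\]
Every $B$-reduction of a point of $\Bun_G(\Delta)$ arises from some $\iota_c$. The map $d\iota_c$ is again restriction from $\frg^*$ to $\frb^*$, now on Higgs fields with poles bounded by $\Delta$. So the proof of Lemma~\ref{l:nilp} shows that $\cN(\LL_S)\times0_Z$ consists of the covectors killed by some $d(\iota_c\times\id_Z)$ at some reduction.

Now apply Sections~\ref{ss:reglue}, \ref{ss:hecke} and \ref{ss:proof} with $U\subset X^\circ$ and with $\Bun_H(\Delta)\times Z$ in place of $\Bun_H$. Regluing at $x$ affects neither the section over $\Delta$ nor the point of $Z$. The reductions $\cP$ and $\cQ$ agree near $\Delta$, so the same $\sigma$ and $c$ serve for both. The proof then goes through with $\iota_c\times\id_Z$ in place of $\iota$.
\end{proof}

\subsection{Families of curves}

Let $\frX\to T$ be a smooth projective family of connected curves over a smooth variety. The relative moduli stacks $\Bun_H(\frX/T)$ are smooth over $T$. The universal nilpotent cone $\cN_{\frX/T}$ of \cite{NYcone} consists of the covectors on $\Bun_G(\frX/T)$ whose pullback to $\Bun_B(\frX/T)$ vanishes at some $B$-reduction.

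Let $\xi:T'\to\frX$ be a map from a smooth variety, and put $\frX'=\frX\times_TT'$. For $\cV\in\Sat^0_G$, modification at $\xi$ defines
\[
H_{\xi,\cV}:\Sh(\Bun_G(\frX/T),E)\longrightarrow\Sh(\Bun_G(\frX'/T'),E).
\]

\begin{theorem}[{cf.\ \cite[Theorem 1.4.1]{NYcone}}]
If $\sing(\cF)\subset\cN_{\frX/T}$, then $\sing(H_{\xi,\cV}(\cF))\subset\cN_{\frX'/T'}$.
\end{theorem}

\begin{proof}
Shrink $T'$ so that there is a formal coordinate $t$ along the section $\xi$ of $\frX'$. Repeat Sections~\ref{ss:reglue} and \ref{ss:hecke} with $\Bun_H(\frX'/T')$ in place of $\Bun_H\times U$, and with $\Bun_G(\frX/T)$ as the target of $a$.

A nonzero covector $\psi\in\cN_{\frX/T}$ is not pulled back from $T$, because $\Bun_B(\frX/T)$ is smooth over $T$. So $\psi$ is nonzero on some deformation of the bundle over the fixed curve. All such deformations lift along $a_y$, as in the proof of Proposition~\ref{p:loop}. Thus $a_y$ is non-characteristic for $\cF$, and Lemma~\ref{l:integral} gives $dq(\zeta)=da_y(\psi)$ for each $\zeta\in\sing(H_{\xi,\cV}(\cF))$ and suitable $y$ and $\psi\in\sing(\cF)$.

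The definition of $\cN_{\frX/T}$ supplies a reduction $\cQ$ for $\psi$. Choose $\cP$, $\tau$ and $g\in B(\cK)$ as in the proof of Theorem~\ref{th:main}. Regluing by $g$ turns any deformation $\cP_\e$ in $\Bun_B(\frX'/T')$ into a deformation of $\cQ$ in $\Bun_B(\frX/T)$. Hence $\pair{\zeta}{\iota(\cP_\e)}=\pair{\psi}{\iota(\cP_\e^{\,g})}=0$, and so $\zeta\in\cN_{\frX'/T'}$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\end{document}
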